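# Transverse automorphisms of codimension-one foliations with arbitrary holonomy

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\mathcal F$ be a transversely oriented $C^2$ foliation of codimension one on a closed connected manifold $M$. Let $\mathcal O^r(\mathcal F)$ be the group of $C^r$ diffeomorphisms taking leaves to leaves, modulo those that fix every leaf. It is a group of permutations of the set of leaves.

Say that $\Gamma$ has **property (FO)** if it is finitely generated and every action of a finite-index subgroup by homeomorphisms of the circle has a finite orbit. Lattices in simple Lie groups of real rank at least two have this property (Ghys [G1]; see also Burger–Monod [BM]).

**Previous results.** Feres and Witte [FW, Theorem 1.3] proved that if such a group acts by $C^1$ automorphisms and $\mathcal F$ is *almost without holonomy* (all noncompact leaves have trivial holonomy), then its image in $\mathcal O^1(\mathcal F)$ is finite. For general $\mathcal F$ with a compact leaf, they showed that some compact leaf has a finite orbit, even for $C^0$ actions.

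I know of no later result that removes their holonomy assumption. Druck–Firmo [DF] study periodic compact leaves. The rigidity theorems of Deroin–Hurtado [DH] and Brown–Fisher–Hurtado [BFH] concern lattices acting in dimension one, or in dimension small relative to the rank.

**New results.** A leaf $L$ is *semiproper* if some transverse arc $[x,y]$ has $x\in L$ and $(x,y)\cap L=\emptyset$. Every proper leaf is semiproper. The main theorem makes no assumption on the holonomy, and does not require the action to lift to $M$.

**Theorem A.** *Let $\Gamma$ have property (FO), and let $\Gamma\to\mathcal O^1(\mathcal F)$ be a homomorphism. Then a single finite-index subgroup of $\Gamma$*

1. *preserves every closed saturated set, in particular every leaf closure;*
2. *fixes every semiproper leaf;*
3. *fixes every nowhere dense leaf, if $\mathcal F$ is transversely real-analytic;*
4. *fixes every leaf that lies in an open saturated set without holonomy.*

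**Corollary.** *The image of $\Gamma$ is finite in each of the following cases:*

- *every leaf is semiproper or lies in an open saturated set without holonomy;*
- *$\mathcal F$ is transversely analytic and has no locally dense leaf.*

The first case contains the Feres–Witte theorem, because the union of the noncompact leaves is open. It also covers all foliations by proper leaves, of any depth. The second case includes foliations with exceptional minimal sets, such as suspensions of Schottky groups.

Theorem A rests on a statement about the whole automorphism group. Call $\gamma\in\mathcal O^1(\mathcal F)$ *tame* if it satisfies conclusions 1–3. The tame elements form a normal subgroup.

**Theorem B.** *The subgroup of $\mathcal O^1(\mathcal F)$ fixing every compact leaf is virtually abelian modulo the tame subgroup. If $\mathcal F$ has no compact leaf, the tame subgroup has finite index in $\mathcal O^1(\mathcal F)$.*

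Finally, "every leaf closure" cannot be replaced by "every leaf" in Theorem A, for any infinite $\Gamma$.

**Theorem C.** *There is a closed surface $\Sigma$ such that every countable group embeds in $\mathcal O^\infty(\mathcal F)$ for some transversely oriented $C^\infty$ codimension-one foliation $\mathcal F$ of $\Sigma\times S^1$.*

I do not claim that these embeddings lift to actions on the manifold. Thus the question in [FW], whether every *action on $M$* of such a rigid group is transversely finite, is not settled in full. Theorem C shows that an affirmative answer cannot be obtained from the homomorphism to $\mathcal O^\infty(\mathcal F)$ alone.

## 2. Preliminaries

Let $\mathcal O^+\le\mathcal O^1(\mathcal F)$ be the image of the automorphisms preserving the transverse orientation. It has index at most two.

A *representative* of $\gamma\in\mathcal O^+$ is an increasing $C^1$ diffeomorphism between transverse arcs that is locally such an automorphism in the class $\gamma$, followed by holonomy. It takes points of a leaf $L$ to points of $\gamma L$. Representatives can be composed and inverted, and they conjugate holonomy germs to holonomy germs.

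Say that $\gamma$ is *tame at $L$* if $\gamma\overline L=\overline L$, and moreover $\gamma L=L$ when $L$ is as in conclusion 2 or 3. An element that is tame at every leaf is tame.

The *distortion* of a map $k$ on an interval is $\sup_{x,y}\log(k'(x)/k'(y))$. A *gap* of a closed subset of an interval is a component of its complement.

We use the following standard results.

**(F1)** Every nonempty closed saturated set contains a minimal set. A minimal set is $M$, a compact leaf, or exceptional (transversely a Cantor set). An exceptional minimal set contains a *hyperbolic point*: a point $p$ fixed by a holonomy germ $f$ with $0<f'(p)<1$ (Sacksteder [S]). Such a $C^2$ germ is $C^1$-linearizable (Sternberg; see [N]).

**(F2)** The union of the compact leaves is closed (Haefliger; [CC, 6.1.1]). Near a compact leaf $L$, take a transversal with $0\in L$, and a finite symmetric set $S$ of holonomy maps corresponding to generators of $\pi_1L$. A point $z$ near $0$ lies on a compact leaf exactly when $S$ fixes $z$. That leaf is then a graph over $L$ in a tubular neighbourhood, and meets the transversal only at $z$. Every leaf between two such graphs meets the transversal.

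**(F3)** In a connected open saturated set $U$ without holonomy, either all leaves are closed in $U$ or all are dense in $U$. There is a continuous transverse flow on $U$ that takes leaves to leaves and is transitive on leaves ([CC, 9.1.4, 9.2.1]; [FW, Theorems 2.3, 2.4]).

**(F4)** Let $\Gamma$ be finitely generated with finite abelianization, and let $Z\subset[0,1]$ be compact and accumulate at $0$. Suppose germs $g_\gamma$ of $C^1$ diffeomorphisms fixing $0$ satisfy $g_{\gamma\delta}=g_\gamma g_\delta$ on $Z$ near $0$. Then each $g_\gamma$ is the identity on $Z$ near $0$ (Thurston stability, in the form [FW, Lemma 5.1]).

The next fact is also classical.

**Lemma 2.1.** *There are only finitely many exceptional minimal sets.*

*Proof.* By (F1), each exceptional minimal set $X$ has a neighbourhood in which every leaf accumulates on $X$. Near a compact leaf, every leaf closure contains a compact leaf. Indeed, for small $z>0$, iterating $z\mapsto\min_{s\in S}s(z)$ gives a sequence converging to a common fixed point, and the negative side is symmetric.

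If there were infinitely many exceptional minimal sets $X_n$, their upper limit would be a nonempty closed saturated set. It would contain a minimal set, every neighbourhood of which meets infinitely many $X_n$. This contradicts the previous paragraph. ∎

A *line of leaves* is a family $(L_t)_{t\in\mathbb R}$ given, locally in $t$, by a homeomorphism onto a transverse arc. For a closed saturated set $K$, put $K^*=\{t:L_t\subset K\}$. This is a closed subset of $\mathbb R$.

**Lemma 2.2.** *Let $k_n$ be increasing homeomorphisms between intervals, converging to the identity uniformly on compact subsets of $\mathbb R$, with $L_{k_n(t)}=\gamma L_t$. Let $L=L_{t_0}$ and $K=\overline L$. Then $\gamma K=K$, and each endpoint of a gap of $K^*$ is fixed by $k_n$ for large $n$. In particular, $\gamma L=L$ if $L$ is semiproper.*

*Proof.* Since $k_n^{\pm1}(t_0)\to t_0$, we have $L\subset\gamma^{\pm1}K$. Hence $\gamma K=K$, and $k_n(t)\in K^*$ exactly when $t\in K^*$.

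Suppose $t\in K^*$ and $(t,t+c)$ misses $K^*$. Then $k_n(t)\in K^*$ and $(k_n(t),k_n(t+c))$ misses $K^*$. For large $n$ the two intervals overlap, which forces $k_n(t)=t$. Right endpoints are treated in the same way. ∎

Let $p$ be a hyperbolic point. Choose an increasing $C^1$ chart $\psi$ with $\psi(0)=p$ and $f\psi(t)=\psi(\lambda t)$. Put $\psi_n(t)=\psi(\lambda^nt)$, and let $L_t$ be the leaf through $\psi_n(t)$ for large $n$. This line of leaves contains every leaf whose closure contains $p$.

Let $\mathcal O_p\le\mathcal O^+$ consist of the elements having a representative that fixes $p$ with derivative $1$.

**Lemma 2.3.** *Each $\gamma\in\mathcal O_p$ is tame at every leaf $L$ with $p\in\overline L$.*

*Proof.* Let $k$ be such a representative, written in the chart $\psi$. Lemma 2.2 applies to $k_n(t)=\lambda^{-n}k(\lambda^nt)$.

Suppose $\mathcal F$ is transversely analytic and $L\ne L_0$ is nowhere dense. Then $(\overline L)^*$ has a gap endpoint $a\neq0$, and $k$ fixes $\lambda^na$ for large $n$. The holonomy germs $kfk^{-1}$ and $f$ agree at these points, so they coincide by analyticity. Thus $k=k_n$ near $0$ for all $n$, and $k$ is the identity. ∎

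## 3. Exceptional minimal sets

**Proposition 3.1.** *If $p$ is a hyperbolic point of an exceptional minimal set $X$, then $\mathcal O_p$ has finite index in $\mathcal O^+$.*

We compare holonomy along a semiproper leaf with the linear structure at $p$. This idea comes from Duminy's theorem on ends of exceptional leaves [CC2].

### Distortion control

A finite regular foliated atlas gives a complete transversal $T\ni p$, relatively compact in a larger transversal, and constants $C,\delta_0>0$ with the following property. Any two points of $T$ on one leaf are joined by a *chain* of distinct points $x_0,\dots,x_m\in T$ with $x_{i+1}=s_i(x_i)$. Here $s_i$ is a holonomy map defined on the $\delta_0$-neighbourhood of $x_i$, on which $|\log s_i'|\le C$ and $|(\log s_i')'|\le C$.

Let $E$ be the set of points of $X\cap T$ that are isolated from the right in $X$. For $x\in E$, let $\ell(x)$ be the smaller of $\delta_0$ and the distance to the next point of $X$ on the right. The intervals $J_x=(x,x+\ell(x))$ are disjoint, so $\sum_{x\in E}\ell(x)<\infty$.

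The following is the classical Denjoy–Schwartz estimate.

**Lemma 3.2.** *Given $A\ge1$ and $0<\eta\le1$, there is $\delta>0$ with the following property. If a chain in $E$ has $m\ge1$ and $\sum_{i<m}\ell(x_i)<\delta$, then $s_{m-1}\cdots s_0$ is defined on $V=[x_0-A\ell(x_0),x_0+A\ell(x_0)]$, has distortion at most $\eta$ there, and maps $J_{x_0}$ onto $J_{x_m}$.*

*Proof.* Choose $\delta$ with $3A\delta<\delta_0$, $e^C\delta<\delta_0$ and $6CA\delta\le\eta$. Suppose the conclusions hold for $h_i=s_{i-1}\cdots s_0$. Then $h_i(V)$ lies within $3A\ell(x_i)$ of $x_i$. So $s_i$ is defined on it, with distortion at most $6CA\ell(x_i)$. Also, $s_i(J_{x_i})$ is a gap shorter than $\delta_0$, and hence equals $J_{x_{i+1}}$. The distortions sum to at most $\eta$, which completes the induction. ∎

### The linear model

Use the line of leaves at $p$, and put $Y=X^*$. This set is perfect and nowhere dense, and $\lambda Y=Y$.

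Choose a bounded gap $J=(a,b)$ of $Y$ with $a\ne0$. Since $L_a$ is dense in $X$, there are arbitrarily short gaps $J'=(a',b')$ near $a$ with $L_{a'}=L_a$. Choose one for which the increasing affine map $B$ with $B(J)=J'$ has $B(0)\ne0$.

Then $B(Y)\ne Y$. Otherwise $Y$ would be invariant under homotheties of ratio $\lambda$ with two different centres, hence under a nonzero translation. Conjugating by powers of $\lambda$ would give arbitrarily small translations, forcing $Y=\mathbb R$.

After exchanging $J$ and $J'$ if necessary, there is therefore $y\in Y$ with $B(y)\notin Y$. Fix $R$ such that $(-R,R)$ contains $\overline J$, $\overline{J'}$ and $y$.

**Lemma 3.3.** *There is $\eta\in(0,1/10)$ such that every increasing $C^1$ embedding $k:[-R,R]\to\mathbb R$ of distortion at most $\eta$ that takes points of $Y$ into $Y$ satisfies:*

(i) $k(J)\ne J'$;

(ii) *if $k(J)=J$, then $k(0)=0$ and $k'(0)=1$.*

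*Proof.* If $k(J)=J'$ and $\eta$ is small, then $k$ is close to $B$, so $k(y)\notin Y$. This proves (i).

If (ii) fails for every $\eta$, there are counterexamples $k_n$ converging to the identity in $C^1$.

Suppose $k_n(0)\ne0$ along a subsequence. Given $\epsilon>0$, choose $m_n\to\infty$ with $\lambda\epsilon<\lambda^{-m_n}|k_n(0)|\le\epsilon$. A subsequence of the maps $\lambda^{-m_n}k_n(\lambda^{m_n}t)$ converges to $t+c$, where $0<|c|\le\epsilon$. Thus $Y+c\subset Y$, so $Y$ contains $0,c,2c,\dots$. Since $\epsilon$ is arbitrary, $Y$ contains a half-line, a contradiction.

Otherwise, for large $n$, we have $k_n(0)=0$ and $\mu_n=k_n'(0)\ne1$. Rescaling $k_n$ at $0$ gives $\mu_nY\subset Y$. Since $\mu_n\to1$, the set $Y$ contains an interval, again a contradiction. ∎

### Proof of Proposition 3.1

Take $\delta$ from Lemma 3.2 for $A=6R/|J|$ and distortion $\eta/4$. Choose a finite set $E_0\subset E$ with $\sum_{E\setminus E_0}\ell<\delta$. Put $R'=4R+3R|J'|/|J|$.

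Let $\gamma\in\mathcal O^+$ preserve $X$, and let $g$ be a representative from a neighbourhood of $p$ into $T$. Because $g\psi$ is $C^1$, for large $n$ the map $u=g\psi_n$ has the following properties on $[-R',R']$: its distortion is at most $\eta/4$, its image is shorter than $\delta_0$, and $u(a)\notin E_0$. The interval $u([-4R,4R])$ lies within $A\ell(u(a))$ of $u(a)$.

*The leaf $\gamma L_a$ meets $E_0$.* Otherwise Lemma 3.2 applies to a chain from $u(a)$ to $u(a')$. Let $h$ be its holonomy. The map $hu$ has distortion at most $\eta/2$ on $[-R,R]$ and takes $J$ onto $u(J')$. By the choice of $R'$, its image lies in $u([-R',R'])$. Then $u^{-1}hu$ contradicts Lemma 3.3(i).

We may therefore follow a chain from $u(a)$ until it first reaches a point $e(\gamma)\in E_0$. Composing $u$ with its holonomy gives a map $k_\gamma$ on $[-4R,4R]$, of distortion at most $\eta/2$, that takes $J$ onto $J_{e(\gamma)}$.

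Suppose $e(\gamma)=e(\gamma')$. Since $2e^\eta<3$, the map $k=k_{\gamma'}^{-1}k_\gamma$ is defined on $[-R,R]$. It has distortion at most $\eta$, preserves $J$, and takes points of $Y$ into $Y$. Near $p$, the map $\psi k\psi^{-1}$ represents $\gamma'^{-1}\gamma$. By Lemma 3.3(ii), $\gamma'^{-1}\gamma\in\mathcal O_p$.

Thus $\mathcal O_p$ has index at most $|E_0|$ in the stabilizer of $X$. That stabilizer has finite index by Lemma 2.1. ∎

## 4. Leaves approaching a compact leaf

**Proposition 4.1.** *Let $P\le\mathcal O^+$ be the stabilizer of a compact leaf $L_c$. Every element of $[P,P]$ is tame at every leaf $L$ whose closure contains $L_c$.*

*Proof.* Use the notation of (F2). The pairs $(\gamma,g)$, where $\gamma\in P$ and $g$ is the germ of a representative fixing $0$, form a group $\mathcal G$ that surjects onto $P$.

If some $s\in S$ has $s'(0)\ne1$, then $0$ is a hyperbolic point. The homomorphism $(\gamma,g)\mapsto g'(0)$ kills commutators, so Lemma 2.3 applies. Assume from now on that $s'(0)=1$ for all $s\in S$.

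We may assume that $L\ne L_c$ and that $L$ accumulates on the positive side. Then $S$ has no common fixed point in some interval $(0,\epsilon]$, since otherwise $L$ would be confined between two compact leaves away from $L_c$. Put
$$\phi(x)=\min_{s\in S}s(x),\qquad v(x)=x-\phi(x)>0 .$$
The map $\phi$ is increasing and bi-Lipschitz. Wherever it is differentiable, its derivative equals that of any minimizing $s$. Hence
$$v(x)-v(y)=o(|x-y|)\qquad(x,y\to0).\tag{1}$$

**Step 1: a translation coordinate.** We adapt the Lévy–Szekeres construction to the nonsmooth map $\phi$.

Let $C$ be a Lipschitz constant for the functions $\log s'$. Put $x_i=\phi^i(x)$ and $v_i=v(x_i)$, and choose $s_i\in S$ with $s_i(x_i)=x_{i+1}$. By minimality,
$$s_i(x_i)-s_i(x_{i+1})\le v_{i+1}\le s_{i+1}(x_i)-s_{i+1}(x_{i+1}).$$
Therefore
$$s_i'(x_i)e^{-Cv_i}\le \frac{v_{i+1}}{v_i}\le s_{i+1}'(x_{i+1})e^{Cv_i}.$$
Multiply these inequalities, using $\sum v_i=x$ and $|\log s_i'(x_i)|\le Cx$. The functions $w_n=(\phi^n)'/(v\circ\phi^n)$ then satisfy
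$$|\log(w_n(x)v(x))|\le3Cx\quad\text{almost everywhere}.$$

Since $w_{m+n}(x)/w_m(x)=w_n(x_m)v(x_m)$, the sequence $\log w_n$ is uniformly Cauchy off a null set. The limit $w$ of $w_n$ satisfies $(w\circ\phi)\phi'=w$ and $|\log(w(x)v(x))|\le3Cx$.

Put $\tau(x)=\int_x^\epsilon w$. The function $\tau\phi-\tau$ is constant, and by (1) it tends to $1$ at $0$. Thus $\tau\phi=\tau+1$.

Let $L_t$ be the leaf through $\tau^{-1}(t+n)$ for large integers $n$. This is a $1$-periodic line of leaves containing $L$. Put $K=\overline L$.

If $(\overline{L_t})^*=\mathbb R$ for every $t$, then all the $L_t$ have the same closure, and none is semiproper or nowhere dense. Since $P$ permutes these leaves, we are done. Otherwise fix a closed saturated set $K_0$ with $K_0^*\ne\emptyset,\mathbb R$.

**Step 2: representatives are asymptotically translations.** For $(\gamma,g)\in\mathcal G$, put $\bar g=\tau g\tau^{-1}$. Near $+\infty$, this map takes $K_0^*$ onto the periodic set $(\gamma K_0)^*$. Almost everywhere,
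$$\bar g'(\tau(x))=(1+o(1))\,g'(0)\,\frac{v(x)}{v(g(x))}.\tag{2}$$

We first bound this ratio. By periodicity and (1), there is $d>0$ such that, for all small $x$, the set $K_0$ has a gap $I$ of length $(d+o(1))v(x)$ within $O(v(x))$ of $x$. Let $z$ be the upper endpoint of $g(I)$. Both $z$ and $\phi(z)$ lie in $\gamma K_0$, so
$$|g(I)|\le v(z)=v(g(x))+o(v(x)).$$
Thus $v(x)=O(v(g(x)))$. Applying this to $g^{-1}$ gives the reverse bound.

By (1) and (2), $\bar g'$ is now bounded away from $0$ and $\infty$, and its distortion on intervals of fixed length tends to zero at infinity. Consequently, for any $t_n\to\infty$, the maps
$$u\longmapsto\bar g(\lfloor t_n\rfloor+u)-\lfloor\bar g(t_n)\rfloor$$
have a subsequence converging locally uniformly to an increasing affine map that takes $K_0^*$ onto $(\gamma K_0)^*$. Fix one such affine map $A_0$.

An increasing affine map preserving $(\gamma K_0)^*$ preserves its maximal gap length. These maps therefore form a discrete translation group $q\mathbb Z$, which contains $1$ and the slope of $A_0$. Every limit above lies in $A_0+q\mathbb Z$. It follows that
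$$\operatorname{dist}(\bar g(t)-A_0(t),\,q\mathbb Z)\to0\qquad(t\to\infty).$$

By continuity, $\bar g-A\to0$ for a single affine map $A\in A_0+q\mathbb Z$. The assignment $(\gamma,g)\mapsto A$ is a homomorphism. For every $n\in\mathbb Z$, the gaps of $A^nK_0^*=(\gamma^nK_0)^*$ have length at most $1$, so $A$ has slope $1$. We obtain a homomorphism
$$c:\mathcal G\to\mathbb R,\qquad c(\gamma,g)=\lim_{t\to\infty}(\bar g(t)-t).$$

**Step 3: conclusion.** Each $\gamma\in[P,P]$ has a representative $g$ with $c(\gamma,g)=0$. Apply Lemma 2.2 to $k_n(t)=\bar g(t+n)-n$. This gives $\gamma K=K$, and $\gamma L=L$ if $L$ is semiproper.

Suppose $\mathcal F$ is transversely analytic and $L$ is nowhere dense. Take a gap endpoint $t$ of $K^*$, and put $z_n=\tau^{-1}(t+n)$. For $s\in S$, Step 2 applied to $(1,s)$ shows that $s(z_n)$ is an endpoint of a gap whose $\tau$-length is bounded below. There are finitely many such gaps modulo $\mathbb Z$. By Lemma 2.2, $g$ fixes both $z_n$ and $s(z_n)$ for large $n$.

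Analyticity now gives $gsg^{-1}=s$. Hence $g$ commutes with $\phi$, so $\bar g(t)-t$ is periodic near infinity. Its limit is zero, so $g$ is the identity on the positive side, and $\gamma L=L$. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem B.** Choose a hyperbolic point $p$ in each exceptional minimal set. Let $\mathcal O_0$ be the intersection of $\mathcal O^+$ with the corresponding groups $\mathcal O_p$. It has finite index by Lemma 2.1 and Proposition 3.1.

If $M$ is minimal, every automorphism is tame. Otherwise every leaf closure contains an exceptional minimal set or a compact leaf. By Lemma 2.3, the elements of $\mathcal O_0$ are tame at leaves of the first kind. This proves the second assertion.

Let $\mathcal O_1\le\mathcal O_0$ be the subgroup fixing every compact leaf. By Proposition 4.1, the elements of $[\mathcal O_1,\mathcal O_1]$ are also tame at leaves of the second kind. This proves the first assertion. ∎

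**Proof of Theorem A.** Every finite-index subgroup of $\Gamma$ has finite abelianization, since otherwise it would act on the circle through an irrational rotation. We may assume that $\Gamma$ maps into $\mathcal O_0$.

*Compact leaves.* This step follows the ideas of [FW]. Consider the components of the complement of the union of the compact leaves. Call such a component a *band* if it is adjacent to exactly two sides of compact leaves, one positive and one negative. Form a space $\Lambda$ from the set of compact leaves by attaching one edge for each band.

By (F2), each side of a compact leaf is of one of three kinds.

- Compact leaves accumulate on it. They meet the transversal in a closed set $Z$ whose gaps near $0$ correspond to bands. We identify this part of $\Lambda$ with a transverse interval $[0,z]$, where $z\in Z$.
- It is adjacent to a band, and so contributes an edge.
- It is adjacent to another component, and contributes nothing.

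Finitely many of the resulting neighbourhoods cover the compact leaves, and they contain all but finitely many edges. Thus $\Lambda$ is a finite disjoint union of oriented circles, compact intervals and points.

The group $\Gamma$ acts on $\Lambda$, affinely on edges. The action preserves the local order, so it is by homeomorphisms. By (FO), a finite-index subgroup $\Gamma_1$ has a fixed point in every component.

The fixed set of $\Gamma_1$ is closed. It is also open: this is clear along edges, and on a side of the first kind it follows from (F4) and finite generation. Hence $\Gamma_1$ fixes every compact leaf.

By the proof of Theorem B, the finite-index subgroup $\Gamma_2=[\Gamma_1,\Gamma_1]$ acts by tame elements. This proves conclusions 1–3.

*Open sets without holonomy.* Let $U$ be a connected open saturated set without holonomy. It is $\Gamma_2$-invariant by conclusion 1. If its leaves are closed in $U$, they are proper and so already fixed. Otherwise the flow in (F3) identifies its leaf space with $\mathbb R/\Pi$, where $\Pi$ is a countable dense subgroup.

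The permutation induced by an automorphism lifts locally to a homeomorphism $k$ between intervals of $\mathbb R$. For small $p\in\Pi$, the continuous function $k(t+p)-k(t)$ takes values in $\Pi$, so it is constant. By density, $k$ is locally affine. Two local lifts differ locally by a constant in $\Pi$, so the permutation is induced by one affine map of $\mathbb R$.

The affine group is metabelian. Therefore the second derived subgroup of $\Gamma_2$ fixes every leaf in every such $U$. It has finite index in $\Gamma$, which proves conclusion 4. ∎

## 6. Proof of Theorem C

We construct a finitely generated group of smooth circle diffeomorphisms whose normalizer permutes its orbits in a prescribed way. The construction is in the spirit of Rips [R], and combines Thompson's group with self-similar labels, as in the Scott–Röver–Nekrashevych groups. For a universality theorem in the different setting of topological full groups, see [BT].

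By the Higman–Neumann–Neumann theorem, every countable group embeds in a two-generator group. So it suffices to treat
$$Q=\langle q_1,q_2\mid w_0,w_1,\dots\rangle .$$
Let $\mathbb F$ be free on $a_{j,k}$, where $j=1,2$ and $k\ge0$. Let $N$ be the kernel of the map $\mathbb F\to Q$ given by $a_{j,k}\mapsto q_j$. We write $[u,v]=uvu^{-1}v^{-1}$.

### 6.1. The algebraic construction

Let $D=\mathbb Z[1/2]\cap[0,1)\subset\mathbb R/\mathbb Z$. For $d\in D$, let $|d|$ be the least $k\geq 0$ with $2^kd\in\mathbb Z$. A *cell* is an interval $[i2^{-n},(i+1)2^{-n})$ with $n\ge3$. Two cells are *separated* if their closures in the circle are disjoint.

Thompson's circle group $\mathbf T$ is finitely generated, perfect and transitive on $D$. It takes any ordered pair of separated cells affinely onto any other [CFP]. Fix a finite generating set.

Call the elements of $\mathbb F^D$ *sections*. We work in $\mathbb F^D\rtimes\mathbf T$, where $(g\sigma g^{-1})(d)=\sigma(g^{-1}d)$.

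A section is *null* if, for each $k$, all but finitely many of its values lie in the normal closure of $\{a_{j,i}:i\ge k\}$. Null sections form a normal subgroup. It contains the two sections
$$a_j(d)=a_{j,|d|}.$$

For a cell $I$, use the affine bijection $[0,1)\to I$ to define two operations. The section $v_I$ is a copy of $v$ on $I$, and is trivial elsewhere. The section $\sigma^I$ is the restriction of $\sigma$ to $I$, rescaled to $[0,1)$. Both operations preserve nullity.

Call the following finitely many null, $N$-valued sections *seeds*:

- $[a_j^{\pm1},g]^I$, where $g$ is a generator of $\mathbf T$ and $I$ is a cell of length $1/8$;
- the section $r(d)=w_{|d|}(a_1(d),a_2(d))$.

Put $K=[0,1/8)$, $K'=[1/2,5/8)$ and $b_j=a_j^K$. The section $a_j^{K'}$ agrees with $b_j$ except at $0$.

We now define a section $u$ containing copies of its own commutators. Let $v_1,\dots,v_l$ list the seeds together with the four expressions $[b_j^{\pm1},u]$. Choose disjoint cells $I_1^+,\dots,I_l^+$, let $I_s$ be the second eighth of $I_s^+$, and require
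$$u=\prod_{s=1}^l(v_s)_{I_s}.\tag{3}$$
This gives $u(0)=1$. Each $d\in I_s$ rescales to a point $d'$ with $|d'|<|d|$, so (3) defines $u$ by induction on $|d|$. By the same induction, $u$ is $N$-valued. It is null because the seeds and the $b_j$ are null.

Set
$$y=u_Ku_{K'}^{-1},\qquad H=\langle\mathbf T,y\rangle,\qquad H_0=H\cap\mathbb F^D .$$

**Lemma 6.1.** *The sections $a_1,a_2$ normalize $H$. For every $d\in D$, we have $\{\sigma(d):\sigma\in H_0\}=N$.*

*Proof.* Call a section $v$ *admissible* if $v_Iv_{I'}^{-1}\in H$ for one, and hence every, pair of separated cells.

*(a) Admissible sections form a group.* Closure under inverses is clear. For admissible $v,z$ and pairwise separated cells $I,I',I''$,
$$[v,z]_I=[v_Iv_{I'}^{-1},\,z_Iz_{I''}^{-1}]\in H.\tag{4}$$
Closure under products then follows from
$$v_Iv_{I'}^{-1}z_Iz_{I'}^{-1}=(vz)_I(vz)_{I'}^{-1}[v,z]_{I'}.$$

*(b) The sections $u$ and $v_s$ are admissible.* For $u$ this holds by definition. Let $I\subset I^+$ be the copies of $I_s\subset I_s^+$ inside $K$. Choose $g\in\mathbf T$, supported in $I^+$, that takes $I$ affinely onto a cell $I'$ separated from $I$. Since $y$ is trivial on $I^+\setminus I$, we have $[y,g]=(v_s)_I(v_s)_{I'}^{-1}$.

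*(c) We have $a_j^{\pm1}ya_j^{\mp1}\in H$.* Because $u(0)=1$, this element equals $z_Kz_{K'}^{-1}$ with $z=[b_j^{\pm1},u]\,u$. The section $z$ is admissible by (a) and (b).

*(d) Let $H^+$ be generated by $H$ and all $v_I$ with $v$ admissible. Then $H$ is normal in $H^+$, with abelian quotient.*

If $h\in H$ commutes with $v_{I'}$ for some cell $I'$ separated from $I$, then
$$v_Ihv_I^{-1}=(v_Iv_{I'}^{-1})\,h\,(v_Iv_{I'}^{-1})^{-1}\in H.$$
This applies to $y$, and to every element of $\mathbf T$ that is the identity on a cell separated from $I$.

These elements generate $\mathbf T$. Indeed, given $g$, take a very small cell $C_1$ separated from $I$, and a cell $C_2$ separated from $I$, $C_1$ and $gC_1$. Choose $h\in\mathbf T$ agreeing with $g$ on $C_1$ and with the identity on $C_2$. Then $g=h(h^{-1}g)$ is a product of two such elements.

Thus $H$ is normal in $H^+$. The class of $v_I$ modulo $H$ does not depend on $I$, and these classes commute by (4).

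*(e) We have $a_j^{\pm1}\mathbf Ta_j^{\mp1}\subset H$.* For a generator $g$, the section $[a_j^{\pm1},g]$ is a product of eight copies of seeds. So $a_j^{\pm1}\mathbf Ta_j^{\mp1}\subset H^+$ by (b). This group is perfect, so it lies in $H$ by (d).

Parts (c) and (e) prove the first assertion.

By transitivity, the group of values of $H_0$ at $d$ is independent of $d$. It lies in $N$, since $H_0$ is generated by the $\mathbf T$-conjugates of $y$. It is normalized by every $a_j(d)$, so it is normal in $\mathbb F$. It contains the values of $[a_j,g]$ for all $g\in\mathbf T$, hence every $a_{j,k}a_{j,k'}^{-1}$. It also contains the values of $r$. These elements normally generate $N$. ∎

### 6.2. Smooth realization

Place the middle-thirds Cantor set in $S^1=\mathbb R/2\mathbb Z$. The Cantor function indexes its gaps by $D$, with $(1,2)$ indexed by $0$. Let $J_d$ be the closed middle third of the gap indexed by $d$.

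Each generator $g$ of $\mathbf T$ has a lift $\tilde g\in\mathrm{Diff}^\infty_+(S^1)$ taking every $J_d$ affinely onto $J_{gd}$. To construct it, replace the affine maps between standard dyadic intervals that define $g$ by the corresponding affine maps between triadic intervals. Then interpolate smoothly in the finitely many remaining gaps. The lifts need not satisfy the relations of $\mathbf T$.

Let $\mathcal D$ be the Polish group of $C^\infty$ diffeomorphisms of $\mathbb R$ supported in $[0,1]$. Given a homomorphism $\rho:\mathbb F\to\mathcal D$ and a section $\sigma$, let $\hat\sigma$ act on each $J_d$ by the affine copy of $\rho(\sigma(d))$, and trivially elsewhere. The map $\sigma\mapsto\hat\sigma$ is a homomorphism, and
$$\tilde g\,\hat\sigma\,\tilde g^{-1}=\widehat{g\sigma g^{-1}}.\tag{5}$$

**Lemma 6.2.** *There is $\rho$ such that $\hat a_1,\hat a_2,\hat y$ are $C^\infty$ diffeomorphisms and the point $1/2$ has trivial stabilizer in $\mathbb F$.*

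*Proof.* Enumerate $D$ as $d_1,d_2,\dots$. Choose open identity neighbourhoods $V_{d_n}\subset\mathcal D$ whose affine copies on $J_{d_n}$ are within $2^{-n}$ of the identity in $C^n$ norm. Then $\hat\sigma$ is a $C^\infty$ diffeomorphism whenever $\rho(\sigma(d))\in V_d$ for all $d$.

Let $\rho_k$ agree with $\rho$ on the $a_{j,i}$ with $i<k$, and kill the other generators. Consider
$$\mathcal U=\{\rho:\ \rho_k(\sigma(d))\in V_d\ \text{ for all }k,\ d\text{ and }\sigma\in\{a_1,a_2,y\}\}.$$
This is a $G_\delta$ subset of $\operatorname{Hom}(\mathbb F,\mathcal D)$ containing the trivial homomorphism, so it is a nonempty Baire space. Its members satisfy the smoothness requirement. It remains to show that, for each $w\neq1$, the open condition $\rho(w)(1/2)\ne1/2$ is dense in $\mathcal U$.

Let $\rho\in\mathcal U$. By nullity, only finitely many of the conditions on $\rho_0,\dots,\rho_k$ are nonvacuous. So every sufficiently small perturbation of $\rho_k$ on the generators with $i<k$ lies in $\mathcal U$. Since $\rho_k\to\rho$, it suffices to achieve $\rho(w)(1/2)\neq1/2$ by an arbitrarily small perturbation of the letters of $w$.

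This is a standard argument (compare [G2]). Write $w$ as a reduced word, and let $t_0=1/2,t_1,t_2,\dots$ be the trajectory under its successive letters. Suppose $t_0,\dots,t_i$ are distinct. Precompose the map assigned to the next letter with a small diffeomorphism supported near $t_i$. Since $w$ is reduced, the earlier steps are unchanged, and we can make $t_{i+1}$ different from all earlier points. Induction finishes the proof. ∎

Fix such a $\rho$. Let $G\le\mathrm{Diff}^\infty_+(S^1)$ be generated by $\hat y$ and the lifts $\tilde g$. The number $m$ of these generators does not depend on $Q$.

By (5) and Lemma 6.1, the maps $\hat a_1,\hat a_2$ normalize $G$, and the $G$-orbits in $\bigcup_dJ_d$ correspond bijectively to $[0,1]/\rho(N)$. On this set, $\hat a_j$ acts as $q_j\in\mathbb F/N=Q$. This action of $Q$ is faithful, because $1/2$ has trivial stabilizer. Outside $\bigcup_dJ_d$, the maps $\hat a_j$ fix every point. Hence **the permutations of $S^1/G$ induced by $\hat a_1,\hat a_2$ generate a copy of $Q$.**

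### 6.3. Suspension

Write the generators of $G$ as $g_1,\dots,g_m$. Let $V$ be an orientable handlebody of genus $2m$, and let $\Sigma=\partial V$. Define $\theta:\pi_1V\to G$ by sending a free basis to $(g_1,\dots,g_m;1,\dots,1)$. Let $\hat\Sigma$ be the resulting $G$-cover of $\Sigma$, and let $\mathcal F$ be the suspension foliation of
$$M=(\hat\Sigma\times S^1)/G.$$
Its leaf space is $S^1/G$. The oriented circle bundle $M\to\Sigma$ extends over $V$, so $M\cong\Sigma\times S^1$.

Let $\alpha$ be conjugation by $\hat a_j$ on $G$. Both $(g_i)$ and $(\alpha g_i)$ generate $G$, so there are Nielsen transformations
$$(g_i;1)\to(g_i;\alpha g_i)\to(1;\alpha g_i)\to(\alpha g_i;1).$$
They give an automorphism $\beta$ of $\pi_1V$ with $\theta\beta=\alpha\theta$.

Nielsen transformations are realized by handle slides, handle exchanges and handle flips. Thus $\beta$ is induced by a diffeomorphism of $V$ fixing a base point on $\Sigma$. Its boundary restriction lifts to a diffeomorphism $h$ of $\hat\Sigma$ with $h(gx)=\alpha(g)h(x)$.

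The map $(x,t)\mapsto(h(x),\hat a_j(t))$ descends to a $C^\infty$ automorphism of $(M,\mathcal F)$ that acts on the leaf space as $\hat a_j$. These two automorphisms generate a copy of $Q$ in $\mathcal O^\infty(\mathcal F)$. ∎
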